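\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bs}{\bm{s}}
\newcommand{\ii}{\bm{i}}
\newcommand{\one}{\mathbf{1}}

\title{Minimax estimation of the structure factor\\ for every loss and every smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mastrilli showed that a $\beta$-H\"older structure factor cannot be estimated from a window $W\subset\R^d$ faster than $|W|^{-\beta/(2\beta+d)}$, whatever the loss, over stationary point processes with cumulants bounded up to order four. The bound was matched for the quadratic loss and $\beta\le2$. We determine this minimax risk, up to constants, for every nondecreasing loss, every $\beta>0$, every frequency, and cumulants bounded up to any order $m\ge4$. The least favourable error is the above rate times a truncated Pareto variable of index $\lfloor m/4\rfloor(2+d/\beta)$, so the earlier bound is sharp exactly when the loss passes an integral test. We also find the minimax rate uniformly over frequencies and the cost of adapting to $\beta$. Both involve a polynomial loss in place of the usual logarithm; for $m=4$ the uniform rate is $|W|^{-\beta/(2\beta+2d)}$. Finally, we raise Mastrilli's lower bound for the pair correlation function from $|W|^{-\beta/(2\beta+d)}$ to $|W|^{-\beta/(2\beta+2d)}$, and show that the latter is attained.
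\end{abstract}

\section{Introduction}\label{sec:intro}

The structure factor $S$ of a stationary point process is its spectral density divided by its intensity. Its statistical study began with Bartlett~\cite{bartlett}, and there is now a substantial theory of tapered and kernel estimators~\cite{rajala,grainger,yang}. Mastrilli~\cite{mastrilli} took up the question of optimality. That paper considers processes of unit intensity on $\R^d$ whose structure factor is $\beta$-H\"older and whose reduced factorial cumulant measures of orders $2$, $3$ and $4$ have total variation at most $M$. Its Theorem~4.1 states that, for every nonzero increasing loss $h$, the normalized minimax risk
\begin{equation}\label{eq:risk}
\cR_W(h):=\inf_{\widehat S}\,\sup_{\Phi}\,\sup_{k_0\in\R^d}\E\Big[h\Big(|W|^{\frac{\beta}{2\beta+d}}\,\big|\widehat S(k_0;\Phi\cap W)-S(k_0)\big|\Big)\Big]
\end{equation}
stays away from zero as the window $W$ grows. A multitaper estimator shows that $\cR_W(h)$ stays bounded when $h(x)=x^2$ and $\beta\le2$. As observed there, the estimators of~\cite{heinrich,ding} reach the same rate in some special cases. Theorem~4.2 of~\cite{mastrilli} gives the same lower bound for a $\beta$-H\"older pair correlation function.

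We determine $\cR_W(h)$ for all $h$ and all $\beta$. Suppose that the cumulants are bounded up to order $m\ge4$, so that $m=4$ is the class of~\cite{mastrilli}, and put
\begin{equation}\label{eq:alpha}
q:=\lfloor m/4\rfloor,\qquad \alpha:=q\,(2+d/\beta).
\end{equation}
Let $\Xi$ be a Pareto variable, with $\Pp[\Xi>x]=x^{-\alpha}$ for $x\ge1$, and let $\Xi_W:=\min(\Xi,|W|^{\beta/(2\beta+d)})$. Our main result is that, with constants independent of $h$ and $W$,
\begin{equation}\label{eq:main}
c\,\E[h(c\,\Xi_W)]\;\le\;\cR_W(h)\;\le\;\E[h(C\,\Xi_W)].
\end{equation}
The lower bound of~\cite{mastrilli} is therefore sharp if and only if $\int_1^\infty h(x)x^{-\alpha-1}dx<\infty$. For the loss $x^p$ with $p>\alpha$, we improve it by a power of $|W|$.

This polynomial tail has no counterpart in the standard nonparametric models. There, one pays only a logarithm for high confidence~\cite{ma}, for uniformity in the frequency~\cite{bentkus}, or for not knowing $\beta$~\cite{lepski,brownlow}. In the present class all three cost a power, and we compute each of them. The minimax rate in supremum norm is $|W|^{-\beta/(2\beta+d+d/q)}$. When $m=4$, an estimator that is rate-optimal for one smoothness does no better on rougher classes than a kernel estimator with fixed bandwidth. We also show that the minimax rate for the pair correlation function is $|W|^{-\beta/(2\beta+2d)}$, so the exponent in the second lower bound of~\cite{mastrilli} can be improved even for bounded losses. These results are sharp up to multiplicative constants, which we do not identify.

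The main work lies in the lower bounds. As in~\cite{mastrilli}, we use Cox processes for the structure factor, but we never compute a likelihood ratio. The driving fields are bounded and have \emph{exactly} Gaussian moments up to order $m$, so the factorial cumulants of orders $3,\dots,m$ vanish. This still leaves enough freedom for one field to coincide almost exactly on $W$, with polynomially small probability, with a field having a different spectrum. The freedom comes from an argument of O'Donnell and Zhao~\cite{oz}, who combined duality and hypercontractivity to correct the low-order moments of a distribution on the discrete cube. Stationarity is obtained by randomly shifting independent cells, as in the example of Baddeley and Silverman~\cite{bs}. To these tools we add a multiscale construction that works at all error sizes at once, and a way of perturbing many frequency bands simultaneously while keeping the field bounded. The matching estimators are built from classical ingredients.

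Sections~\ref{sec:not} and~\ref{sec:pp} fix the notation and the model. The lower bounds are stated in Section~\ref{sec:lower}, the matching estimators in Section~\ref{sec:upper}, and the result on adaptation in Section~\ref{sec:adapt}. Section~\ref{sec:proofs} proves the lower bounds. The remaining proofs are in Appendices~\ref{app:upper} and~\ref{app:adapt}.

\section{General notations}\label{sec:not}

We write $|\cdot|$ for the Euclidean norm, the Lebesgue measure, the cardinality of a finite set and the length of a multi-index. The product $x\cdot y=\sum_ax_ay_a$ is bilinear, also for complex vectors. We set $\check f(x):=(2\pi)^{-d}\int f(k)e^{\ii k\cdot x}dk$.

Let $\beta,L>0$, and let $l$ be the largest integer with $l<\beta$. The class $\Theta(\beta,L)$ consists of the $l$ times differentiable functions $f$ on $\R^d$ such that $|\partial^{\bs}f(x)-\partial^{\bs}f(y)|\le L|x-y|^{\beta-l}$ for all $x,y$ and all $|\bs|=l$.

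Fix a smooth even function $\vartheta:\R^d\to[0,\pi/2]$, equal to $0$ for $|k|\le1/2$ and to $\pi/2$ for $|k|\ge1$. We use the cutoff $\psi:=\cos^2\vartheta$ throughout.

\begin{assumption}\label{ass:W}
The window $W$ is compact, with volume $n:=|W|$. For a fixed $\eta\ge1$, there are axis-parallel cubes $Q_-\subset W\subset Q_+$ with $|Q_-|\ge n/\eta$ and $|Q_+|\le\eta n$.
\end{assumption}

This holds for the dilates of any compact set with nonempty interior. The lower bounds use only $Q_+$, which is the regularity condition of~\cite{mastrilli}, and the upper bounds use only $Q_-$. We put
\[
r=r_\beta:=n^{-\frac{\beta}{2\beta+d}},\qquad \delta_j:=2^{-j\beta},\qquad J:=\max\{j:\delta_j\ge r\}.
\]
The positive constants $c,C$ may change from line to line. They depend on $d,m,\beta,L,M,\eta$ and, where these appear, on $K$, $x_0$ and $\beta'$. They never depend on $W$, $k_0$ or $h$. We write $a\asymp b$ when $cb\le a\le Cb$. All statements are made for $n$ larger than a constant of the same kind.

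\section{Notations and definitions for point processes}\label{sec:pp}

We identify a simple point process $\Phi$ with its counting measure, and refer to~\cite{dvj} for background. The factorial moment measures and the factorial cumulant measures $\gamma^{(j)}$ are the coefficients in the formal expansions of $\E\prod_{x\in\Phi}(1+f(x))$ and of its logarithm:
\[
\log\E\prod_{x\in\Phi}(1+f(x))=\sum_{j\ge1}\frac1{j!}\int f^{\otimes j}\,d\gamma^{(j)} .
\]
If $\Phi$ is stationary, then in the coordinates $(x_1-x_j,\dots,x_{j-1}-x_j,x_j)$ the measure $\gamma^{(j)}$ is the product of a signed measure $\gamma^{(j)}_{\rm red}$ and of the Lebesgue measure.

All our processes are simple and stationary, with unit intensity, and satisfy $\gamma^{(2)}_{\rm red}(dx)=(g(x)-1)dx$ with $g-1\in L^1\cap L^2$. The function $g$ is the pair correlation function, and the structure factor is
\[
S(k):=1+\int(g(x)-1)e^{-\ii k\cdot x}dx .
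\]

\begin{definition}
Fix $L,M>0$ and an integer $m\ge4$. The class $\cP_m(\beta)$ consists of the laws of such processes for which $S\in\Theta(\beta,L)$ and
\[
|\gamma^{(j)}_{\rm red}|(\R^{d(j-1)})\le M\qquad\text{for }2\le j\le m.
\]
The class $\cG_m(\beta)$ is defined in the same way, with $g\in\Theta(\beta,L)$ in place of $S\in\Theta(\beta,L)$.
\end{definition}

For $m=4$ these are the classes of Theorems~4.1 and~4.2 of~\cite{mastrilli}. An estimator is a measurable function of $\Phi\cap W$. The supremum over $\Phi$ in~\eqref{eq:risk} runs over $\cP_m(\beta)$, and $q,\alpha$ are given by~\eqref{eq:alpha}.

\section{Minimax lower bounds}\label{sec:lower}

The first theorem bounds from below the whole distribution of the error, under a single prior.

\begin{theorem}\label{thm:point}
Let $\beta>0$ and $k_0\in\R^d$. There is a finite family $(P_\theta)_{\theta\in\mathcal T}$ in $\cP_m(\beta)$, with structure factors $S_\theta$, such that every estimator $\widehat S$ satisfies
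\[
\frac1{|\mathcal T|}\sum_{\theta\in\mathcal T}P_\theta\big[|\widehat S-S_\theta(k_0)|\ge t\big]\ \ge\ c\,\min\{1,(r/t)^\alpha\}\qquad\text{for all }0<t\le c.
\]
\end{theorem}

Taking $t$ of order $r$ recovers Theorem~4.1 of~\cite{mastrilli} for large windows, now at each frequency separately. The family does not depend on $t$, which is what allows us to integrate the bound against an arbitrary loss.

The exponent has a simple explanation. A bump of height $t$ in $S$ can have width $t^{1/\beta}$, and it then affects about $nt^{d/\beta}$ Fourier modes of the window. It moves their average energy by $(nt^{2+d/\beta})^{1/2}$ standard deviations. The assumptions control $2q$ moments of this energy, so Markov's inequality bounds the probability of such a move by $(nt^{2+d/\beta})^{-q}=(r/t)^\alpha$. The theorem says that no estimator beats Markov's inequality. In particular, taking medians over subwindows does not help. The proof also applies to $m\in\{2,3\}$, with $q=\alpha=0$, and shows that no uniformly consistent estimator exists in that case. The exponential bounds in Corollary~5.2 of~\cite{mastrilli} assume control of the cumulants of all orders, and Theorem~\ref{thm:point} shows that no finite number of them would suffice.

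The next theorem moves the supremum over frequencies inside the probability.

\begin{theorem}\label{thm:sup}
Let $\beta>0$, and let $K\subset\R^d$ be compact with nonempty interior. Then
\[
\inf_{\widehat S}\sup_{P\in\cP_m(\beta)}P\Big[\sup_{k\in K}|\widehat S(k)-S(k)|\ge c\,|W|^{-\frac{\beta}{2\beta+d+d/q}}\Big]\ \ge\ c .
\]
\end{theorem}

For the pair correlation function, the classical rate fails already at a single point, whatever the value of $m$.

\begin{theorem}\label{thm:g}
Let $\beta>0$ and $x_0\in\R^d$. Then
\[
\inf_{\widehat g}\sup_{P\in\cG_m(\beta)}P\Big[|\widehat g-g(x_0)|\ge c\,|W|^{-\frac{\beta}{2\beta+2d}}\Big]\ \ge\ c .
\]
\end{theorem}

The reason is that a bound in total variation allows $\gamma^{(4)}$ to concentrate on quadruples made of two pairs with lag close to $x_0$. The rate $|W|^{-\beta/(2\beta+d)}$ can thus be reached only under assumptions stronger than those of Theorem~4.2 in~\cite{mastrilli}.

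\section{Minimax estimators}\label{sec:upper}

\subsection{Definition of the estimators}

Let $Q$ be the cube with the same centre as $Q_-$ and half its side, and write $\overline\Phi(dx):=\Phi(dx)-dx$. For $1\le\rho\le n^{1/(2\beta+d)}$, define
\[
\widehat S_\rho(k):=\frac1{|Q|}\iint\one_Q(x)\,\psi\Big(\frac{x-y}\rho\Big)\cos\big(k\cdot(x-y)\big)\,\overline\Phi(dx)\overline\Phi(dy).
\]
This is a lag-window estimator with a flat top, in the sense of Politis and Romano~\cite{politis}. Since $\rho=o(n^{1/d})$, it only involves points of $W$.

To be accurate at all confidence levels at once, we combine the dyadic bandwidths in the manner of~\cite{lepski,devroye,ma}. Let $A$ be a large constant. Set $\widetilde S_0(k):=1$. For $1\le j\le J$, let $\widetilde S_j(k)$ be the point nearest to $\widehat S_{2^j}(k)$ in the interval
\[
\big[\widetilde S_{j-1}(k)-A\delta_{j-1},\ \widetilde S_{j-1}(k)+A\delta_{j-1}\big].
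\]
The final estimator is $\widetilde S:=\widetilde S_J$.

For the pair correlation function, take a bounded kernel $w$ supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,l$. With $b:=n^{-1/(2\beta+2d)}$, set
\[
\widehat g:=\frac1{|Q|\,b^d}\sum_{x,y\in\Phi,\ x\ne y}\one_Q(x)\,w\Big(\frac{x-y-x_0}b\Big).
\]

\subsection{Risk bounds}

\begin{theorem}\label{thm:upper}
Let $\beta>0$.
\begin{enumerate}
\item For every law in $\cP_m(\beta)$, every $k_0\in\R^d$ and every $t>0$, we have $|\widetilde S(k_0)-S(k_0)|\le C$ and
\[
\Pp\big[|\widetilde S(k_0)-S(k_0)|>t\big]\le C(r/t)^\alpha .
\]
\item Let $K$ be compact and $\rho=n^{1/(2\beta+d+d/q)}$. For every law in $\cP_m(\beta)$,
\[
\E\Big[\sup_{k\in K}|\widehat S_\rho(k)-S(k)|^{2q}\Big]^{\frac1{2q}}\le C\,|W|^{-\frac{\beta}{2\beta+d+d/q}} .
\]
\item For every law in $\cG_m(\beta)$, we have $\E[|\widehat g-g(x_0)|^2]^{1/2}\le C\,|W|^{-\beta/(2\beta+2d)}$.
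\end{enumerate}
\end{theorem}

Each bound of Section~\ref{sec:lower} is therefore sharp, with no logarithmic gap. Combining the first part with Theorem~\ref{thm:point} gives the main result.

\begin{corollary}\label{cor:main}
The bounds~\eqref{eq:main} hold for every $\beta>0$ and every nondecreasing $h:[0,\infty)\to[0,\infty)$. They also hold when the supremum over $k_0$ in~\eqref{eq:risk} is replaced by any fixed frequency. As $|W|\to\infty$, the risk $\cR_W(h)$ stays bounded if $\int_1^\infty h(x)x^{-\alpha-1}dx<\infty$, and tends to infinity otherwise. In particular,
\[
\inf_{\widehat S}\sup_{P\in\cP_m(\beta)}\E|\widehat S-S(k_0)|^p\asymp
\begin{cases}
|W|^{-p\beta/(2\beta+d)}&\text{if }0<p<\alpha,\\
|W|^{-q}\log|W|&\text{if }p=\alpha,\\
|W|^{-q}&\text{if }p>\alpha.
\end{cases}
\]
\end{corollary}

The single estimator $\widetilde S$ attains the upper bound for all losses. As an example, take $d=2$, $\beta=2$ and $m=4$, so that $\alpha=3$. The optimal error is of order $|W|^{-1/3}$ in $L^2(\Pp)$, but of order $|W|^{-1/4}$ in $L^4(\Pp)$.

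\section{The cost of a data-driven choice of the bandwidth}\label{sec:adapt}

Fix $k_0$, and write $R_\beta(\widehat S):=\sup_{P\in\cP_m(\beta)}\E|\widehat S-S(k_0)|^2$. The following theorem describes which pairs of risks one estimator can achieve on two smoothness classes. The exponent $\alpha$ is the one associated with $\beta$.

\begin{theorem}\label{thm:adapt}
Let $0<\beta<\beta'$. Uniformly for $Cr_\beta\le\delta\le c$,
\[
\inf\big\{R_{\beta'}(\widehat S):\ R_\beta(\widehat S)\le\delta^2\big\}\ \asymp\ r_{\beta'}^2+\delta^2(r_\beta/\delta)^\alpha .
\]
\end{theorem}

Among the estimators that are rate-optimal on $\cP_m(\beta')$, the best root mean squared error on $\cP_m(\beta)$ is thus of order $r_\beta(r_\beta/r_{\beta'})^{2/(\alpha-2)}$. For $m=4$ this equals $|W|^{-\beta/(2\beta'+d)}$, which $\widehat S_\rho$ already achieves with the deterministic choice $\rho=n^{1/(2\beta'+d)}$. So in the class of~\cite{mastrilli}, choosing the bandwidth from the data does not improve this worst-case rate. This does not conflict with the oracle inequality in Section~6 of that paper, where the set of candidates depends on $\beta$.

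\section{Proofs of the minimax lower bounds}\label{sec:proofs}

By stationarity we may assume that $Q_+=[-R,R]^d$, so that $n\le(2R)^d\le\eta n$.

\subsection{Bounded vectors with Gaussian moments}

Let $\Lambda$ be a finite set. Let $H_s$ be the monic Hermite polynomials, and put $H_{\bs}(x):=\prod_aH_{s_a}(x_a)$ for $\bs\in\mathbb N^\Lambda$. Under the standard Gaussian law on $\R^\Lambda$, the $H_{\bs}$ are orthogonal with squared norms $\bs!$. For a law $\mu$ on $\R^\Lambda$ with all exponential moments, define the entire function
\[
B_\mu(t):=\int e^{t\cdot x-t\cdot t/2}\mu(dx)=\sum_{\bs}\frac{t^{\bs}}{\bs!}\int H_{\bs}\,d\mu .
\]
We write $B_Y$ when $\mu$ is the law of $Y$. For a real power series $F=\sum F_{\bs}t^{\bs}$, put
\[
\|F\|^2:=\sum_{|\bs|\le m}\bs!\,F_{\bs}^2,
\]
and write $F\equiv G$ when $\|F-G\|=0$. Thus $\mu$ has the same moments up to order $m$ as $\mathcal N(0,I+V)$ if and only if $B_\mu\equiv e^{t\cdot Vt/2}$. For polynomials of degree at most $m$ we have $\|F\|^2=[F(\partial)F](0)$, so the seminorm is invariant under orthogonal changes of variables.

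Let $\nu$ be the Gauss--Hermite quadrature law with $2m+1$ nodes. It is symmetric, has finite support, and has standard Gaussian moments up to order $4m$. The next lemma adapts the proof of Theorem~1.1 in~\cite{oz}. Its constant does not depend on $\Lambda$.

\begin{lemma}\label{lem:correct}
If $F(0)=0$ and $\|F\|\le3^{-m}$, there is a probability measure $\mu\le2\nu^{\otimes\Lambda}$ with $B_\mu\equiv1+F$.
\end{lemma}

\begin{proof}
Let $\phi$ be a polynomial of degree at most $m$. Its $L^2$ and $L^4$ norms under $\nu^{\otimes\Lambda}$ are the Gaussian ones. Gaussian hypercontractivity~\cite[Chapter~5]{janson} therefore gives $\|\phi\|_4\le3^{m/2}\|\phi\|_2$. Together with H\"older's inequality $\|\phi\|_2\le\|\phi\|_1^{1/3}\|\phi\|_4^{2/3}$, this yields $\|\phi\|_2\le3^m\|\phi\|_1$, all norms being taken under $\nu^{\otimes\Lambda}$.

Consider the linear form on these polynomials that maps $H_{\bs}$ to $\bs!F_{\bs}$. By the Cauchy--Schwarz inequality, its modulus at $\phi$ is at most $\|F\|\,\|\phi\|_2\le\|\phi\|_1$. By the Hahn--Banach theorem it equals $\int\phi f\,d\nu^{\otimes\Lambda}$ for some function $f$ with $|f|\le1$. Take $\mu=(1+f)\nu^{\otimes\Lambda}$.
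\end{proof}

For $u\in\R^\Lambda$, let $A_u(t):=\cosh(\frac12\sum_au_at_a^2)-1$. Its homogeneous parts $A_u^{(p)}$ have degrees $4p$ with $p\ge1$, and only those with $p\le q$ contribute to the seminorm. For these, the multinomial theorem gives
\begin{equation}\label{eq:Au}
\|A_u^{(p)}\|^2=\sum_{|\bs|=2p}\ \prod_a4^{-s_a}\binom{2s_a}{s_a}u_a^{2s_a}\le|u|^{4p}.
\end{equation}
For $u\in[-1,1]^\Lambda$, let $\nu_u$ be the law of $(\sqrt{1+u_a}\,\xi_a)_{a\in\Lambda}$, where the $\xi_a$ are independent with law $\nu$.

\begin{lemma}\label{lem:hide}
For $u\in[-1,1]^\Lambda$, there is a law $\mu_u$ on $[-C,C]^\Lambda$ such that $B_{\mu_u}\equiv1$ and
\[
\mu_u\ge\tfrac14\,3^{-m}(1+|u|^2)^{-q}\,\nu_u .
\]
\end{lemma}

\begin{proof}
Let $\lambda=3^{-m}(1+|u|^2)^{-q}$. By~\eqref{eq:Au}, $\|\lambda A_u\|\le3^{-m}$, so Lemma~\ref{lem:correct} provides $\mu$ with $B_\mu\equiv1-\lambda A_u$. Since $\frac12(B_{\nu_u}+B_{\nu_{-u}})\equiv1+A_u$, we can take
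\[
\mu_u=\frac1{1+\lambda}\Big(\mu+\frac\lambda2(\nu_u+\nu_{-u})\Big).\qedhere
\]
\end{proof}

\subsection{From random fields to point processes}

Let $f\in C_c^\infty(\R^d)$ be even and nonnegative. We call a continuous stationary random field $Z$ \emph{admissible with spectrum $f$} if $|Z|\le1$ and its moments up to order $m$ are those of the centred Gaussian field with covariance $\check f(x-y)$.

Consider the Cox process directed by $1+Z$. Its factorial moment densities are $\E\prod_i(1+Z(x_i))$, so its factorial cumulant densities are the joint cumulants of $1+Z$. If $Z$ is admissible, this process has unit intensity and
\begin{equation}\label{eq:cox}
g=1+\check f,\qquad S=1+f,\qquad\gamma^{(j)}=0\quad\text{for }3\le j\le m .
\end{equation}

Admissible fields will be built from arrays indexed by lattices. Let $\chi$ be smooth, real and even, with compact support in $(-\pi/\ell,\pi/\ell)^d$, and let $\varphi=\ell^{d/2}\check\chi$. Parseval's identity on this cube, applied to $\chi(k)e^{\ii k\cdot x}$ and $\chi(k)e^{\ii k\cdot y}$, gives
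\begin{equation}\label{eq:sampling}
\sum_{a\in\ell\Z^d}\varphi(x-a)\varphi(y-a)=(\chi^2)^\vee(x-y).
\end{equation}

\begin{lemma}\label{lem:couple}
Let $Z,Z'$ be continuous fields bounded by $1$ on a common probability space. Let $P,P'$ be the laws of the Cox processes directed by $1+Z$ and $1+Z'$. Suppose that there is an event $G$ of probability $\varpi$, independent of $Z'$, such that $\Pp[\int_W|Z-Z'|\le1/2\mid G]\ge2^{-d}$. Then, for every event $E$ determined by the points in $W$,
\begin{equation}\label{eq:couple}
P(E)\ge\varpi\big(2^{-d-1}-P'(E^c)\big).
\end{equation}
In particular, $P(E)+P'(E^c)\ge2^{-d-1}\varpi$.
\end{lemma}

\begin{proof}
Obtain both processes from one independent Poisson process on $\R^d\times[0,2]$, by keeping the points under the graphs of $1+Z$ and of $1+Z'$. Given the fields, the two processes agree on $W$ with probability at least $1-\int_W|Z-Z'|$. Conditionally on $G$, they therefore agree on $W$ with probability at least $2^{-d-1}$, and the second one still has law $P'$. This proves~\eqref{eq:couple}.
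\end{proof}

\subsection{Proof of Theorem~\ref{thm:point}}

Let $\mathcal T:=\{0,1\}^{\{0,\dots,J\}}$ and $\bar w:=(1-2^{-1/4})^{-1}+(1-2^{-\beta})^{-1}$. For $\theta\in\mathcal T$, put
\begin{equation}\label{eq:Stheta}
f_\theta(k):=\bar w\,\psi(k)+\sum_{j=0}^J\theta_j\delta_j\psi(2^jk),\qquad
S_\theta(k):=1+\frac{\varepsilon^2}2\big(f_\theta(k-k_0)+f_\theta(k+k_0)\big).
\end{equation}

\begin{proposition}\label{prop:family}
For every small enough constant $\varepsilon>0$, there are laws $P_\theta\in\cP_m(\beta)$ with structure factors $S_\theta$ and the following property. If $\theta'$ is obtained from $\theta$ by changing $\theta_j$ from $0$ to $1$, then~\eqref{eq:couple} holds for $(P,P')=(P_\theta,P_{\theta'})$, with $\varpi=\varpi_j\in[c(r/\delta_j)^\alpha,1]$.
\end{proposition}

\begin{proof}
\emph{Step 1: frequency shells.} Put
\[
\chi_i(k):=\cos\vartheta(2^ik)\,\sin\vartheta(2^{i+1}k)\quad(0\le i<J),\qquad\chi_J(k):=\cos\vartheta(2^Jk).
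\]
For $i<J$ we have $\chi_i^2=\psi(2^i\cdot)-\psi(2^{i+1}\cdot)$, and hence $\sum_{i=j}^J\chi_i^2=\psi(2^j\cdot)$. Identity~\eqref{eq:sampling} applies to $\varphi_i:=2^{id/2}\check\chi_i$ with $\ell=2^i$. Each function $2^{id/2}\varphi_i(2^i\cdot)$ is one of two fixed Schwartz functions. So, for all $N>0$, $t\ge0$ and $x\in\R^d$,
\begin{equation}\label{eq:decay}
\sum_{a\in2^i\Z^d,\ |x-a|\ge t}|\varphi_i(x-a)|\le C_N\,2^{-id/2}(1+2^{-i}t)^{-N}.
\end{equation}

The bump of index $j$ in $f_\theta$ meets all shells $i\ge j$. We reserve for it a share $w_{ij}$ of the variance of each of these shells. For $0\le j\le i\le J$, set
\[
w_{ij}:=2^{-(i-j)/4}+\delta_j,\qquad u_{ij}:=\delta_j/w_{ij}\in(0,1).
\]
The unused variance $w_{i,-1}:=\bar w-\sum_{j=0}^iw_{ij}\ge0$ is given to an extra index $j=-1$.

\emph{Step 2: the fields.} Let $D\in[8R,16R)$ be a power of two. Since $D\ge n^{1/d}$, it is a multiple of $2^J$. Tile $\R^d$ by the translates of $[0,D)^d$ under $D\Z^d$. For $-1\le j\le J$, consider an array $X^j=(X^j_{i,a,s})$ indexed by $\max(j,0)\le i\le J$, $a\in2^i\Z^d$ and $s\in\{0,1\}$. Split it into blocks according to the tile that contains $a$.

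All blocks of all arrays are independent. The entries of $X^{-1}$ are independent with law $\nu$. For $j\ge0$, let $u^j$ be the vector indexed by one block whose entry at $(i,a,s)$ is $u_{ij}$. Each block of $X^j$ has the law $\mu_{u^j}$ of Lemma~\ref{lem:hide} if $\theta_j=0$, and the law $\nu_{u^j}$ if $\theta_j=1$. Independently, let $U$ be uniform on $[0,D)^d$ and $\omega$ uniform on $[0,2\pi)$. Define
\[
Z_\theta(x):=\varepsilon\sum_{i=0}^J\sum_{j=-1}^i\sqrt{w_{ij}}\sum_{a,s}X^j_{i,a,s}\,\varphi_i(x+U-a)\cos\big(k_0\cdot x+\omega+\tfrac{s\pi}2\big).
\]

By~\eqref{eq:decay}, $Z_\theta$ is continuous, and $|Z_\theta|\le C\varepsilon\sum_i(i+2)2^{-id/2}\le1$ for small $\varepsilon$. A translation of $x$ amounts to translating $U$ modulo $D$, translating $\omega$ modulo $2\pi$, and shifting the arrays by an element of $D\Z^d$. Hence $Z_\theta$ is stationary.

Up to order $m$, the entries of the arrays have the joint moments of independent centred Gaussian variables. Their variances are $1+\theta_ju_{ij}$ for $j\ge0$, and $1$ for $j=-1$. Given $(U,\omega)$, the field $Z_\theta$ therefore has centred Gaussian moments up to order $m$. By~\eqref{eq:sampling}, its conditional covariance is
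\[
\varepsilon^2\cos(k_0\cdot(x-y))\sum_{i=0}^J\Big(\bar w+\sum_{j=0}^i\theta_j\delta_j\Big)(\chi_i^2)^\vee(x-y)=\varepsilon^2\cos(k_0\cdot(x-y))\,\check f_\theta(x-y).
\]
This does not depend on $(U,\omega)$, so $Z_\theta$ is admissible with spectrum $S_\theta-1$. Let $P_\theta$ be the law of the associated Cox process.

\emph{Step 3: the constraints.} By~\eqref{eq:cox}, the cumulants of orders $3,\dots,m$ vanish, and
\[
\|g-1\|_1\le\varepsilon^2\|\check\psi\|_1\Big(\bar w+\sum_j\delta_j\Big)\le C\varepsilon^2 .
\]
The derivatives of order $l+1$ of $\psi(2^j\cdot)$ vanish outside $\{2^{-j-1}<|k|<2^{-j}\}$, and these sets are disjoint. The derivatives of order $l+1$ of $f_\theta$ are thus bounded by $C|k|^{\beta-l-1}$. Since $\beta-l\in(0,1]$, the integral of this bound along any segment of length $t$ is at most $Ct^{\beta-l}$. Hence $S_\theta\in\Theta(\beta,C\varepsilon^2)$, and $P_\theta\in\cP_m(\beta)$ for small $\varepsilon$.

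\emph{Step 4: the coupling.} Since $d>1/2$,
\[
|u^j|^2\le2\sum_{i\ge j}(D/2^i)^d\,\delta_j^2\,2^{(i-j)/2}\le Cn\,2^{-j(2\beta+d)}=C(\delta_j/r)^{2+d/\beta}.
\]
As $\delta_j\ge r$, Lemma~\ref{lem:hide} gives $\mu_{u^j}=\varpi_j\nu_{u^j}+(1-\varpi_j)\mu'$ for some law $\mu'$ and some $\varpi_j\ge c(r/\delta_j)^\alpha$.

Construct $Z_{\theta'}$, together with an independent event $G$ of probability $\varpi_j$. To construct $Z_\theta$, keep $U$, $\omega$ and all arrays other than $X^j$. On $G$, keep also the block of $X^j$ in the tile $[0,D)^d$. Outside $G$, draw that block from $\mu'$. Draw the other blocks of $X^j$ independently from $\mu_{u^j}$.

With probability $2^{-d}$, independently of $G$, we have $U\in[D/4,3D/4]^d$. In that case $W+U\subset[D/8,7D/8]^d$. If $G$ also occurs, then~\eqref{eq:decay} gives
\[
\int_W|Z_\theta-Z_{\theta'}|\le C_N\,n\,(2^J/D)^N\le C_N\,n^{1-N(\frac1d-\frac1{2\beta+d})}.
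\]
For a suitable $N$ and large $n$ this is at most $1/2$, and Lemma~\ref{lem:couple} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Put $\Delta_j:=\varepsilon^2\delta_j/4$. For $\theta,\theta'$ as in Proposition~\ref{prop:family}, we have $S_{\theta'}(k_0)-S_\theta(k_0)\ge2\Delta_j$. Taking $E=\{|\widehat S-S_\theta(k_0)|\ge\Delta_j\}$, we obtain
\[
P_\theta\big[|\widehat S-S_\theta(k_0)|\ge\Delta_j\big]+P_{\theta'}\big[|\widehat S-S_{\theta'}(k_0)|\ge\Delta_j\big]\ge2^{-d-1}\varpi_j .
\]
For fixed $j$, these pairs partition $\mathcal T$. The average in the theorem is therefore at least $2^{-d-2}\varpi_j$ whenever $t\le\Delta_j$. Given $t\le\Delta_0$, choose the largest $j\le J$ with $\Delta_j\ge t$. Then $\delta_j\le C\max(r,t)$, and the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sup}}

We look for an array with the moments of white noise which, with constant probability, carries a spectral bump in one of $N$ bands chosen at random. Lemma~\ref{lem:correct} compensates for each band separately, but the sum of the $N$ compensating vectors is not uniformly bounded. Step~3 below repairs this.

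\emph{Step 1: the bands.} Let $\rho:=n^{1/(2\beta+d+d/q)}$ and $\delta:=\rho^{-\beta}\le1/2$. Choose $k_1,\dots,k_N\in K$, with $N\asymp\rho^d$, such that the $2N$ balls of radius $1/\rho$ centred at the points $\pm k_j$ are disjoint. Put
\[
v_j(k):=\psi(\rho(k-k_j))+\psi(\rho(k+k_j)).
\]
Fix $\ell\in(0,1]$ such that $\psi(\ell k)=1$ whenever $k$ is within distance $1$ of $K\cup(-K)$. Let $D\in[8R,16R]$ be a multiple of $\ell$, and let $\Lambda:=\ell\Z^d\cap[0,D)^d$.

Let $V_j$ be the real symmetric matrix on $\R^\Lambda$ with eigenvectors $(e^{\ii k\cdot a})_{a\in\Lambda}$ and eigenvalues $v_j(k)$, where $k$ runs over $\frac{2\pi}D\Z^d\cap[-\pi/\ell,\pi/\ell)^d$. The ranges $E_j$ of the $V_j$ are mutually orthogonal, and $\dim E_j\le Cn\rho^{-d}$. The orthogonal projection $\Pi_j$ on $E_j$ is circulant, so its diagonal entries equal $\dim E_j/|\Lambda|\le C/N$. Set
\[
A_j(t):=\cosh\big(\tfrac\delta2\,t\cdot V_jt\big)-1 .
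\]
In an orthonormal eigenbasis of $V_j$, this is $A_u$ with $|u|^2\le Cn\rho^{-d}\delta^2\le CN^{1/q}$. By~\eqref{eq:Au},
\begin{equation}\label{eq:Aj}
\|A_j^{(p)}\|\le CN^{p/q}\qquad(1\le p\le q).
\end{equation}

\emph{Step 2: compensation in each band.} Let $\lambda\in(0,1]$ be a small constant. By~\eqref{eq:Aj}, we can apply Lemma~\ref{lem:correct} to $-\lambda A_j/N$ in an orthonormal basis of $E_j$. This gives a random vector $Y_j\in E_j$ whose transform $B_j$, computed within $E_j$, satisfies $B_j\equiv1-\lambda A_j/N$. Take the $Y_j$ independent. Let $Y$ be their sum, plus an independent standard Gaussian vector in the orthogonal complement of $\bigoplus_jE_j$. Then
\[
B_Y(t)=\prod_{j=1}^NB_j(\Pi_jt)\equiv1-\frac\lambda N\sum_{j=1}^NA_j(t)+F_0(t),
\]
where $F_0$ is the sum of the terms $(-\lambda/N)^sA_{j_1}^{(p_1)}\cdots A_{j_s}^{(p_s)}$ with $s\ge2$, $j_1<\dots<j_s$ and $p_1+\dots+p_s\le q$.

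In a joint eigenbasis, different $A_j$ involve disjoint sets of variables. So these terms have no monomial in common, and the seminorm of each is the product of the seminorms of its factors. By~\eqref{eq:Aj},
\[
\|F_0\|^2\le C\sum_{s=2}^q(\lambda/N)^{2s}N^sN^2\le C\lambda^4 .
\]
We fix $\lambda$ so small that $\|F_0\|\le3^{-m}/2$.

We also need a bound on the entire function $B_Y$. In the chosen basis, the law of $Y_j$ is at most twice a product of copies of $\nu$, and $\int e^{sx}\nu(dx)\le e^{Cs^2}$. Hence $|B_j(z)|\le C$ for complex $z$ with $|z|\le1$. As $B_j-1$ has no term of degree less than four, the Schwarz lemma gives $|B_j(z)-1|\le C|z|^4$ for such $z$. Suppose that $t\in\mathbb C^\Lambda$ has at most $m$ nonzero coordinates, each of modulus at most $N^{1/4}$. The bound on the diagonal of $\Pi_j$ gives $|\Pi_jt|\le CN^{-1/4}$, and therefore
\begin{equation}\label{eq:BY}
|B_Y(t)|\le(1+C/N)^N\le C .
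\end{equation}

\emph{Step 3: a bounded substitute for $Y$.} Let $T\ge m$ be an integer. For $1\le s\le m$, Lagrange interpolation gives unique numbers $c_{s,p}$, with $p\in\{-T,\dots,T\}$, such that
\[
\sum_pc_{s,p}\,\phi(\ii p)=\phi^{(s)}(0)\qquad\text{for all polynomials $\phi$ of degree at most }2T .
\]
Uniqueness implies $c_{s,-p}=\overline{c_{s,p}}$. The function $\zeta_s(y):=\sum_pc_{s,p}e^{\ii py+p^2/2}$ is thus real and bounded.

Let $\bs$ be a multi-index with $1\le|\bs|\le m$ and support $\Lambda'$. Then
\[
\E\prod_{a\in\Lambda'}\zeta_{s_a}(Y_a)=\sum_{\bm p\in\{-T,\dots,T\}^{\Lambda'}}\Big(\prod_{a\in\Lambda'}c_{s_a,p_a}\Big)B_Y(\ii\bm p).
\]
If $B_Y$ is replaced by its Taylor polynomial of degree $2T$, the right side becomes $\partial^{\bs}B_Y(0)$. By~\eqref{eq:BY}, the function $z\mapsto B_Y(\ii z\bm p)$ is bounded by $C$ on $|z|\le N^{1/4}/T$. Cauchy's estimates then control the Taylor remainder at $z=1$, and we get
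\begin{equation}\label{eq:fd}
\Big|\E\prod_{a\in\Lambda'}\zeta_{s_a}(Y_a)-\partial^{\bs}B_Y(0)\Big|\le C_TN^{-T/2}.
\end{equation}

Given $Y$, draw independent variables $X_a$, $a\in\Lambda$, with laws
\[
\Big(1+\sum_{s=1}^m\frac{\tau^s}{s!}\,\zeta_s(Y_a)H_s(x)\Big)\nu(dx).
\]
These are probability measures if $\tau\in(0,1]$ is small enough in terms of $T$ and $m$. By orthogonality, $\E[H_s(X_a)\mid Y]=\tau^s\zeta_s(Y_a)$ for $1\le s\le m$. Let $\mu_1$ be the law of $X$. There are at most $Cn^m$ multi-indices of length at most $m$, so~\eqref{eq:fd} gives
\[
\|B_{\mu_1}-B_Y(\tau\,\cdot)\|\le C_T\,n^{m/2}N^{-T/2}.
\]
Since $N$ grows like a power of $n$, we can fix $T$, and then $\tau$, so that this tends to zero. Dilation by $\tau\le1$ does not increase the seminorm. For large $n$ we thus have
\begin{equation}\label{eq:mu1}
B_{\mu_1}\equiv1-\frac\lambda N\sum_jA_j(\tau\,\cdot)+F,\qquad F(0)=0,\qquad\|F\|\le3^{-m}.
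\end{equation}
By Lemma~\ref{lem:correct}, there is a law $\mu_2\le2\nu^{\otimes\Lambda}$ with $B_{\mu_2}\equiv1-F$.

\emph{Step 4: the hypotheses.} Let $b_j^\pm$ be the sequence on $\ell\Z^d$ with
\[
\sum_ab_j^\pm(a)e^{-\ii k\cdot a}=\sqrt{1\pm\tau^2\delta\,v_j(k)}\qquad\text{for }k\in[-\pi/\ell,\pi/\ell]^d .
\]
The right side equals $1$ plus two translates of $k\mapsto\sqrt{1\pm\tau^2\delta\psi(\rho k)}-1$. The functions $\sqrt{1\pm\tau^2\delta\psi}-1$ are supported in the unit ball and have uniformly bounded derivatives of each order. Hence, for all $N'>0$ and $t\ge0$,
\begin{equation}\label{eq:bdecay}
\sum_{|a|\ge t}|b_j^\pm(a)|\le C_{N'}(1+t/\rho)^{-N'}.
\end{equation}

Let $(\xi_a)_{a\in\ell\Z^d}$ be independent with law $\nu$, and let $\xi^{\rm per}$ be the $D\Z^d$-periodic extension of $\xi|_\Lambda$. Let $\nu_j^\pm$ be the law of $(b_j^\pm*\xi^{\rm per})|_\Lambda$. This is a linear image of $\nu^{\otimes\Lambda}$ with covariance $I\pm\tau^2\delta V_j$. Therefore $\frac12(B_{\nu_j^+}+B_{\nu_j^-})\equiv1+A_j(\tau\,\cdot)$. Define
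\[
\mu_*:=\frac1{2+\lambda}\Big(\mu_1+\mu_2+\frac\lambda{2N}\sum_j(\nu_j^++\nu_j^-)\Big).
\]
This law is supported in $[-C,C]^\Lambda$. By~\eqref{eq:mu1} it satisfies $B_{\mu_*}\equiv1$ exactly, and by construction
\begin{equation}\label{eq:dom}
\mu_*\ge\frac\lambda6\cdot\frac1N\sum_j\nu_j^+ .
\end{equation}

Let $\chi(k):=\cos\vartheta(\ell k)$ and $\varphi:=\ell^{d/2}\check\chi$. Let $X^0$ be an array on $\ell\Z^d$ whose restrictions to the translates of $\Lambda$ under $D\Z^d$ are independent with law $\mu_*$. For $1\le j\le N$, let $X^j:=b_j^+*\xi$. With an independent $U$ uniform on $[0,D)^d$, put
\[
Z_j(x):=\varepsilon\sum_aX^j_a\,\varphi(x+U-a),\qquad0\le j\le N .
\]
These fields are stationary, and bounded by $1$ for small $\varepsilon$. Apply~\eqref{eq:sampling} to $\chi$ when $j=0$, and to $\chi\sqrt{1+\tau^2\delta v_j}$ when $j\ge1$. It shows that the fields are admissible, and that the associated Cox laws $P_j$ have structure factors
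\[
S_0=1+\varepsilon^2\psi(\ell\,\cdot),\qquad S_j=S_0+\varepsilon^2\tau^2\delta\,v_j .
\]
We have $\delta v_j\in\Theta(\beta,C)$ and $\|\check v_j\|_1\le2\|\check\psi\|_1$. So all $P_j$ belong to $\cP_m(\beta)$ for small $\varepsilon$.

\emph{Step 5: conclusion.} Draw $j$ uniformly from $\{1,\dots,N\}$, and let $Z'=Z_j$. Let $G$ be an independent event of probability $\lambda/6$. By~\eqref{eq:dom}, we can construct $Z_0$ with the same $U$ in such a way that $X^0|_\Lambda=(b_j^+*\xi^{\rm per})|_\Lambda$ on $G$.

On $G$, the bound~\eqref{eq:bdecay} gives $|X^0_a-X^j_a|\le C_{N'}(\rho/D)^{N'}$ for $a\in[D/16,15D/16]^d$. If moreover $U\in[D/4,3D/4]^d$, the rapid decay of $\varphi$ gives
\[
\int_W|Z_0-Z'|\le C_{N'}\,n\,(\rho/D)^{N'}\le1/2
\]
for a suitable $N'$ and large $n$. By Lemma~\ref{lem:couple}, $P_0(E)+N^{-1}\sum_jP_j(E^c)\ge c$ for every event $E$ determined by the points in $W$. Take
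\[
E=\Big\{\max_j|\widehat S(k_j)-S_0(k_j)|\ge\varepsilon^2\tau^2\delta/2\Big\}.
\]
On $E^c$ we have $|\widehat S(k_j)-S_j(k_j)|\ge\varepsilon^2\tau^2\delta/2$ for every $j$. The theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:g}}

We use Gauss--Poisson processes~\cite[Section~6.3]{dvj}, with an intensity of pairs that fluctuates at the scale of the window. Let $b:=n^{-1/(2\beta+2d)}\le1/2$ and $\delta:=b^\beta$.

Let $Y(y)$ be $(2R)^{-d/2}$ times the integral of a Gaussian white noise over $y+[-R,R]^d$. This is a continuous stationary Gaussian field with unit variance. Shifting the noise by $\pm(2R)^{-d/2}\one_{[-2R,2R]^d}$ adds $\pm1$ to $Y$ on $[-R,R]^d$, and this shift has squared $L^2$ norm $2^d$. By the Cameron--Martin formula, the laws of $Y+1$ and $Y-1$ on $[-R,R]^d$ are at total variation distance at most $1-c$.

Let $V=V_\pm$ be the projection of $Y\pm1$ on the interval $[-1/\delta,1/\delta]$. Put
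\[
p(z):=\varepsilon\big(\psi(z-x_0)+\psi(z+x_0)\big),\qquad
p_b(z):=\varepsilon\delta\Big(\psi\Big(\frac{z-x_0}b\Big)+\psi\Big(\frac{z+x_0}b\Big)\Big),
\]
\[
\Gamma(x,y):=p(x-y)+V\Big(\frac{x+y}2\Big)p_b(x-y).
\]
The function $\Gamma$ is symmetric, and $0\le\Gamma(x,y)\le2p(x-y)$. For small $\varepsilon$ we thus have $\int\Gamma(x,y)dy\le1$.

Given $V$, draw a Poisson process of pairs $(x,y)$ with intensity $\Gamma/2$, and an independent Poisson process of single points with intensity $1-\int\Gamma(x,y)dy$. Let $\Phi_\pm$ be the set of all the points obtained. It is simple and stationary, and
\begin{equation}\label{eq:gp}
\E\Big[\prod_{x\in\Phi_\pm}(1+f(x))\Bigm|V\Big]=\exp\Big(\int f+\frac12\iint\Gamma(x,y)f(x)f(y)\,dx\,dy\Big).
\end{equation}
By~\eqref{eq:gp}, the conditional law of $\Phi_\pm\cap W$ depends only on the restriction of $V$ to $[-R,R]^d$. The laws of $\Phi_+\cap W$ and $\Phi_-\cap W$ are therefore at total variation distance at most $1-c$.

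Now take expectations and logarithms in~\eqref{eq:gp}. The intensity is one, and $g_\pm=1+p+\E[V_\pm(0)]\,p_b$. Thus $g_\pm\in\Theta(\beta,C\varepsilon)$ and $\|g_\pm-1\|_1\le C\varepsilon$. Since $\E V_\pm(0)\to\pm1$, we also have $g_+(x_0)-g_-(x_0)\ge\varepsilon\delta$.

The factorial cumulants of odd order at least three vanish. For $s\ge2$, the density of $\gamma^{(2s)}$ is the sum, over the pairings of its arguments, of $\kappa(V(y_1),\dots,V(y_s))\prod_ip_b(z_i)$. Here $\kappa$ is the joint cumulant, and $y_i$ and $z_i$ are the midpoint and the difference of the $i$th pair. By independence, this joint cumulant vanishes unless all $y_i-y_1$ lie in $[-2sR,2sR]^d$. As $\|p_b\|_1\le C\varepsilon\delta b^d=C\varepsilon n^{-1/2}$, we get
\[
|\gamma^{(2s)}_{\rm red}|(\R^{d(2s-1)})\le C\varepsilon^s\,n^{s/2-1}\sup_{y_1,\dots,y_s}|\kappa(V(y_1),\dots,V(y_s))| .
\]
For $s=2$ this is at most $C\varepsilon^2$. For $3\le s\le m/2$, the joint cumulants of $Y\pm1$ vanish, and $V(y)-(Y(y)\pm1)$ has $L^s(\Pp)$ norm at most $Ce^{-c/\delta^2}$. By H\"older's inequality the supremum is then at most $Ce^{-c/\delta^2}$, and the right side tends to zero.

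Both laws therefore belong to $\cG_m(\beta)$ for small $\varepsilon$ and large $n$. Under at least one of them, any estimator has an error of at least $\varepsilon\delta/2$ with probability at least $c/2$.\qed

\appendix

\section{Proofs related to Section~\ref{sec:upper}}\label{app:upper}

\subsection{Fluctuations and bias}

\begin{lemma}\label{lem:quad}
Let the law of $\Phi$ belong to $\cP_m(\beta)$ or $\cG_m(\beta)$, and let $1\le\rho^d\le|Q|$. Let $F$ be real and measurable, with $|F(x,y)|\le\one_Q(x)\one_{|x-y|\le\rho}$. Then $T:=|Q|^{-1}\iint F\,d\overline\Phi\,d\overline\Phi$ satisfies
\[
\E|T-\E T|^{2q}\le C(\rho^d/n)^q .
\]
\end{lemma}

\begin{proof}
The ordinary cumulant measure $\Gamma^{(j)}$ of $\Phi$ is the sum, over the partitions $\sigma$ of $\{1,\dots,j\}$, of the image of $\gamma^{(|\sigma|)}$ on the corresponding diagonal. By the symmetry of the factorial cumulant measures,
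\begin{equation}\label{eq:marg}
|\Gamma^{(j)}|(\{x_i\in E\})\le C|E|
\end{equation}
for $2\le j\le m$, every coordinate $i$ and every Borel set $E$.

Let $2\le s\le2q$, so that $2s\le m$. The Leonov--Shiryaev formula~\cite{leonov} expresses the cumulant of order $s$ of $T$ as
\[
\kappa_s(T)=|Q|^{-s}\sum_\sigma\int\prod_{i=1}^sF(x_{2i-1},x_{2i})\prod_{I\in\sigma}\Gamma^{(|I|)}(dx_I).
\]
The sum runs over the partitions $\sigma$ of $\{1,\dots,2s\}$ that have no singleton and whose blocks are connected by the pairs $\{2i-1,2i\}$. Such a partition has at most $s$ blocks.

Order the blocks so that the first contains $1$ and each later block is linked by a pair to an earlier one. Keep only the constraint $x_1\in Q$ and, for each later block, the distance constraint of one such pair. Integrating the blocks in reverse order with~\eqref{eq:marg} bounds the integral by $C|Q|\rho^{d(|\sigma|-1)}$. With $v=\rho^d/|Q|\le1$, we obtain $|\kappa_s(T)|\le Cv^{s-1}\le Cv^{s/2}$. The lemma follows by expanding the centred moment of order $2q$ in cumulants.
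\end{proof}

By Fourier inversion,
\[
\E\widehat S_\rho(k)=1+\int\psi(z/\rho)\,(g(z)-1)e^{-\ii k\cdot z}dz=\int S(k-u/\rho)\,\check\psi(u)\,du .
\]
Since $\psi=1$ near the origin, the Schwartz function $\check\psi$ has integral one and all its other moments vanish. Taylor's formula and Lemma~\ref{lem:quad} then give, uniformly in $k$ and over $\cP_m(\beta)$,
\begin{equation}\label{eq:bv}
|\E\widehat S_\rho(k)-S(k)|\le C\rho^{-\beta},\qquad\E|\widehat S_\rho(k)-\E\widehat S_\rho(k)|^{2q}\le C(\rho^d/n)^q .
\end{equation}

\subsection{Proofs of Theorem~\ref{thm:upper} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
1. We omit the argument $k_0$. Choose $A\ge M$ so large that the bias of $\widehat S_{2^i}$ is at most $A\delta_i/2$ for all $i$. Let $G_j$ be the event that $|\widehat S_{2^i}-S|\le A\delta_i$ for all $1\le i\le j$; the event $G_0$ is certain. By~\eqref{eq:bv} and Markov's inequality,
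\[
\Pp[G_j^c]\le C\sum_{i\le j}\big(2^{i(2\beta+d)}/n\big)^q\le C(r/\delta_j)^\alpha .
\]
We have $|\widetilde S_0-S|\le M\le A\delta_0$. Projecting on an interval that contains $S$ does not increase the distance to $S$. By induction, $|\widetilde S_j-S|\le A\delta_j$ on $G_j$. The later steps move the estimator by at most $A\sum_{i\ge j}\delta_i$. Hence $|\widetilde S-S|\le A'\delta_j$ on $G_j$, for a constant $A'$.

The case $j=0$ gives the deterministic bound. For $A'\delta_J\le t<A'$, use the smallest $j$ with $A'\delta_j\le t$, which satisfies $\delta_j\ge ct$. For $t<A'\delta_J\le2^\beta A'r$, the claimed bound is trivial.

2. Let $F:=\widehat S_\rho-\E\widehat S_\rho$. On an interval $I$, a smooth function satisfies $\sup_I|f|\le|I|^{-1}\int_I|f|+\int_I|f'|$. Applying this in each coordinate of a cube $\mathcal C$ of side $1/\rho$ gives
\[
\sup_{\mathcal C}|F|\le\sum_{\bs\in\{0,1\}^d}\frac1{|\mathcal C|}\int_{\mathcal C}\rho^{-|\bs|}|\partial^{\bs}F| .
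\]
Each statistic $\rho^{-|\bs|}\partial^{\bs}\widehat S_\rho(k)$ is of the form treated in Lemma~\ref{lem:quad}. Covering $K$ by $C\rho^d$ such cubes, we get
\[
\E\sup_K|F|^{2q}\le C\rho^d(\rho^d/n)^q=C\rho^{-2q\beta}.
\]
The bias is at most $C\rho^{-\beta}$ by~\eqref{eq:bv}.

3. We have $\E\widehat g=\int w(u)g(x_0+bu)du$, so the bias is at most $Cb^\beta$. Let $F(x,y):=\one_Q(x)\one_{x\ne y}\,w((x-y-x_0)/b)$. Up to an additive constant,
\[
|Q|\,b^d\,\widehat g=\iint F\,d\overline\Phi\,d\overline\Phi+\int F_1\,d\overline\Phi,\qquad F_1(x):=\int\big(F(x,y)+F(y,x)\big)dy .
\]
The first term has variance at most $Cn$, by Lemma~\ref{lem:quad} with $\rho=1+|x_0|$. The second has variance at most $(1+M)\|F_1\|_2^2\le Cn$. Hence $\operatorname{Var}\widehat g\le C/(nb^{2d})=Cb^{2\beta}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $Y$ be the error of an estimator at $k_0$, divided by $r$. Under the uniform prior of Theorem~\ref{thm:point}, every estimator satisfies $\Pp[Y\ge x]\ge c\,\Pp[c\,\Xi_W\ge x]$ for all $x>0$. By Theorem~\ref{thm:upper}, the estimator $\widetilde S$ satisfies $\Pp[Y>x]\le\Pp[C\,\Xi_W>x]$ for all $x$, under every law of the class. By passing to the limit, both comparisons hold for open and for closed half-lines. Each set $\{h>y\}$ is a half-line or is empty, so integrating over $y$ gives~\eqref{eq:main}.

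The integral test follows by monotone convergence, since the finiteness of $\int_1^\infty h(ax)x^{-\alpha-1}dx$ does not depend on $a>0$. The last display of the corollary follows by computing $\E[\Xi_W^p]$ and using $r^\alpha=n^{-q}$.
\end{proof}

\section{Proof related to Section~\ref{sec:adapt}}\label{app:adapt}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
\emph{Lower bound.} Corollary~\ref{cor:main} gives $R_{\beta'}(\widehat S)\ge cr_{\beta'}^2$. For the other term we use Proposition~\ref{prop:family}, with $\varepsilon$ so small that the function $S_\theta$ in~\eqref{eq:Stheta} with $\theta=0$ also belongs to $\Theta(\beta',L)$. The corresponding law $P_0$ then lies in $\cP_m(\beta')$.

Suppose that $R_\beta(\widehat S)\le\delta^2$. Let $j\le J$ be the largest index with $\Delta_j:=\varepsilon^2\delta_j/4\ge2^{1+d/2}\delta$. Since $r_\beta\le\delta\le c$, this index exists and $\delta_j\asymp\delta$. Let $\theta'$ have its only nonzero coordinate at $j$, and let $E=\{|\widehat S-S_{\theta'}(k_0)|<\Delta_j\}$. Markov's inequality gives $P_{\theta'}(E^c)\le2^{-d-2}$. By~\eqref{eq:couple}, $P_0(E)\ge2^{-d-2}\varpi_j$. On $E$, the error under $P_0$ is at least $\Delta_j$. Therefore
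\[
R_{\beta'}(\widehat S)\ge2^{-d-2}\varpi_j\Delta_j^2\ge c\,\delta^2(r_\beta/\delta)^\alpha .
\]

\emph{Upper bound.} By~\eqref{eq:bv}, there is a constant $A$ such that, on both classes and for $1\le\rho\le n^{1/(2\beta+d)}$, the bias and the standard deviation of $\widehat S_\rho$ are at most $A\rho^{-\beta}$. For $4Ar_\beta\le\delta\le4A$, choose $\rho$ with $4A\rho^{-\beta}=\delta$, and let $\rho'=n^{1/(2\beta'+d)}$. Let $\widehat S$ be the projection of $\widehat S_{\rho'}$ on the interval $[\widehat S_\rho-\delta/2,\widehat S_\rho+\delta/2]$.

We have $|\widehat S-S|\le|\widehat S_\rho-S|+\delta/2$, so $R_\beta(\widehat S)\le\delta^2$. On $\cP_m(\beta')$, put $F=\widehat S_\rho-\E\widehat S_\rho$. The distance from $S$ to the interval is at most $|F|\one_{|F|>\delta/4}$. Since the projection is $1$-Lipschitz,
\[
|\widehat S-S|\le|\widehat S_{\rho'}-S|+|F|\one_{|F|>\delta/4}.
\]
By~\eqref{eq:bv}, the first term has mean square at most $Cr_{\beta'}^2$. The second has mean square at most $C\delta^{2-2q}(\rho^d/n)^q\le C\delta^2(r_\beta/\delta)^\alpha$.
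\end{proof}

\end{document}
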